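\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage[nameinlink,capitalize]{cleveref}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\lm}{\operatorname{lm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\title{Translation nets that embed in no Andr\'e plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Moorhouse and Williford asked whether every finite partial linear space
embeds in a finite Andr\'e net, and excluded Andr\'e nets of bounded
dimension over the kernel. We answer the corresponding question for
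translation nets and embeddings that preserve parallelism, with no
bound on the dimension. For every prime $p$, each finite translation
net over $\F_p$ with at most four parallel classes embeds in a finite
Andr\'e plane, while some translation net with five parallel classes
embeds in no finite generalised Andr\'e plane. The negative result
holds for every class of translation planes whose components are
defined by linearised polynomials with boundedly many terms, of
arbitrary degrees. For embeddings that need not preserve parallelism,
the question of Moorhouse and Williford is not settled here.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Hall \cite{Hall1943} proved that a partial linear space can always be
completed to a projective plane, which is in general infinite. Erd\H os
and Welsh asked whether a finite partial linear space always lies in a
finite plane. Moorhouse and Williford \cite{MW2009} showed that it lies
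in a finite translation net. A solution of the problem has recently
been announced in \cite{EEW2026}.

Andr\'e planes \cite{Andre1954} are natural candidates to contain all
finite configurations, since many of their components can be chosen
independently. Moorhouse and Williford asked whether every finite
partial linear space embeds in a finite Andr\'e net. They proved that
for each $d$ some finite partial linear space embeds in no Andr\'e net
of dimension at most $d$ over its kernel. The configuration there
depends on $d$. The difficulty is to exclude all dimensions with a
single configuration. We do this for embeddings that preserve
parallelism.

A \emph{translation net} of degree $k\ge3$ over $\F_p$ is a nonzero
finite $\F_p$-space $U$ with subspaces $U_1,\ldots,U_k$, its
\emph{components}, such that $U=U_i\oplus U_j$ for $i\ne j$. Its lines
are the cosets of the components, and its order is $|U_1|$. If the
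components cover $U$, the net is an affine translation plane. An
\emph{embedding} of $U$ in a translation plane $V$ is an injective map
$\varphi:U\to V$ for which there are distinct components
$W_1,\ldots,W_k$ of $V$ with
\begin{equation}\label{eq:embedding}
 u-v\in U_i\quad\Longrightarrow\quad\varphi(u)-\varphi(v)\in W_i.
\end{equation}
Thus lines are mapped into lines, and distinct parallel classes into
distinct parallel classes. A net that violates the closure conditions
of an abelian group cannot embed in any translation plane. We restrict
to translation nets in order to remove this obstruction.

Let $F$ be a finite field. A \emph{generalised Andr\'e plane}
\cite{Foulser1967} is a translation plane on $F^2$ with components
\[
 x=0,\qquad y=0,\qquad y=m\,\sigma_m(x)\quad(m\in F^*),
\]
where each $\sigma_m$ is an automorphism of $F$. Let $K$ be a subfield
of $F$. If $\sigma_m\in\operatorname{Gal}(F/K)$ is any function of the
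norm $\N_{F/K}(m)$, these subspaces always form a translation plane,
called an \emph{Andr\'e plane} \cite{Andre1954}.

\begin{theorem}\label{thm:main}
Let $p$ be a prime.
\begin{enumerate}
\item Every translation net of degree at most four over $\F_p$ embeds
      in a finite Andr\'e plane.
\item There is a translation net of degree five over $\F_p$ that embeds
      in no finite generalised Andr\'e plane.
\end{enumerate}
\end{theorem}
\begin{proof}
Part~(1) is \cref{prop:four}. Part~(2) is the case $s=2$ of
\cref{thm:sparse} below.
\end{proof}

The second part depends only on the number of terms in the equations
of the components. We call a finite translation plane
\emph{$s$-sparse} if its point set can be identified additively with
$F^c$, for a finite field $F$ and some $c\le s$, so that the following
holds. Each component is the common zero set of linearised polynomials
in $X_1,\ldots,X_c$ containing, in total, at most $s$ monomials
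\[
 a\,\sigma(X_l),\qquad a\in F,\quad\sigma\in\operatorname{Aut}F.
\]
The field is unrestricted, and the coefficients and automorphisms may
vary arbitrarily from one component to another. Generalised Andr\'e
planes are $2$-sparse, and the planes over Albert's generalised twisted
fields \cite{Albert1961} are $3$-sparse. A plane whose components have
dimension $d$ over the kernel is $2d^2$-sparse.

\begin{theorem}\label{thm:sparse}
Let $p$ be a prime and let $s\ge1$. For every sufficiently large $n$
there is a translation net of degree five and order $p^n$ that embeds
in no $s$-sparse plane.
\end{theorem}

In characteristic two such nets occur inside known planes. For odd $n$,
let $\Tr$ be the trace from $\F_{2^n}$ to $\F_2$ and put
\begin{equation}\label{eq:Sm}
 S_m(x)=m^2x+\Tr(x)m+\Tr(mx)\qquad(m,x\in\F_{2^n}).
\end{equation}
The subspaces $x=0$ and $y=S_m(x)$ are the components of a symplectic
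semifield plane $\mathcal K_n$; see \cite{Kantor1982,KW2004}.

\begin{theorem}\label{thm:subplane}
Let $s\ge1$. For every sufficiently large odd $n$, the plane
$\mathcal K_n$ has five parallel classes forming a net that embeds in no
$s$-sparse plane. In particular, for large odd $n$, the affine plane
$\mathcal K_n$ embeds in no finite generalised Andr\'e plane and in no
finite generalised twisted field plane.
\end{theorem}

Both results follow from a necessary condition for embeddability. For a
net $U$ of degree $k$, let $\pi_{ij}\in\End(U)$ be the projection onto
$U_i$ along $U_j$. Let $\Phi$ be the free associative unital
$\F_p$-algebra on symbols $\xi_{ij}$, where $1\le i,j\le k$ and
$i\ne j$. It acts on every net of degree $k$ over $\F_p$ through
$\xi_{ij}\mapsto\pi_{ij}$. A subspace of $U$ is \emph{invariant} if every
$\pi_{ij}$ maps it into itself.

\begin{theorem}\label{thm:criterion}
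Fix $p$, $k$, $s$, an integer $\rho\ge1$ and an element
$\Theta\in\Phi$. There is an integer $D$ with the following property.
If a translation net $U$ of degree $k$ over $\F_p$ embeds in an
$s$-sparse plane, and $\Theta$ has rank at most $\rho$ on $U$, then
$\ker\Theta$ contains an invariant subspace of codimension at most $D$
in $U$.
\end{theorem}

These results have two limitations. First, an embedding of a partial
linear space in the sense of \cite{MW2009} may send disjoint lines to
intersecting ones. We do not exclude such embeddings, so
\cref{thm:main} is only a partial answer to the question as posed there.
Secondly, our nets are explicit, but the proof gives no value for $D$
and hence no explicit threshold for $n$.

To prove \cref{thm:criterion}, we attach one variable to each monomial
in the equations of $W_1,\ldots,W_k$ and pass to an ultraproduct of
counterexamples. The coordinates of the embedding then generate a module
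$M$ over a noetherian skew polynomial ring. The equations show that the
projections $\pi_{ij}$ preserve $M$ up to modules which have no nonzero
homomorphism to the coefficient field. The main step is to prove that
this last property passes to submodules. An operator of bounded rank
produces simple modules, all of which must then lie in $M$, and the
ascending chain condition gives the invariant subspace. The use of
ultraproducts to obtain uniform bounds in polynomial rings goes back to
van den Dries and Schmidt \cite{vdDS1984}. The enlargement of $M$ used
below is the usual saturation with respect to a torsion theory
\cite{Stenstrom1975}. We prove the facts about modules that we need.

\Cref{sec:preliminaries} reduces embeddings to linear algebra, and
\cref{sec:four} treats nets of degree at most four.
\Cref{sec:modules,sec:criterion} prove \cref{thm:criterion}. The nets
of degree five are constructed in \cref{sec:five}, and
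\cref{sec:open} states the remaining questions.

\section{Embeddings and projections}\label{sec:preliminaries}

After composing with a translation, we may assume that an embedding
maps $0$ to $0$.

\begin{lemma}\label{lem:additive}
An embedding $\varphi$ with $\varphi(0)=0$ is additive. In particular,
a translation plane in which a net over $\F_p$ embeds has
characteristic $p$.
\end{lemma}
\begin{proof}
Let $u\in U_i$ and $v\in U_j$, with $i\ne j$, and let $w\in U$.
Grouping the terms in two ways and using \eqref{eq:embedding} gives
\[
 \varphi(w+u+v)-\varphi(w+u)-\varphi(w+v)+\varphi(w)
 \in W_i\cap W_j=\{0\}.
\]
Thus $w\mapsto\varphi(w+u)-\varphi(w)$ is invariant under translation
by $U_j$ for every $j\ne i$. These subspaces generate $U$, since
$k\ge3$. The function is therefore constant, with value $\varphi(u)$.
As the components generate $U$, the map $\varphi$ is additive.
\end{proof}

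Every translation net can be written as $U=X\oplus X$ with
\[
 U_1=X\oplus0,\qquad U_2=0\oplus X,\qquad U_3=\{(x,x):x\in X\},
\]
the other components being graphs of linear maps. If $A,B\in\End(X)$
and
\begin{equation}\label{eq:invertible}
 A,\quad A-1,\quad B,\quad B-1,\quad B-A
\end{equation}
are invertible, we write $\mathcal N(A,B)$ for the net of degree five
with
\[
 U_4=\{(x,Ax):x\in X\},\qquad U_5=\{(x,Bx):x\in X\}.
\]
Here $\pi_{12}(x,y)=(x,0)$, $\pi_{31}(x,y)=(y,y)$,
$\pi_{42}(x,y)=(x,Ax)$ and $\pi_{52}(x,y)=(x,Bx)$. Hence
\begin{equation}\label{eq:AB}
 \pi_{12}\pi_{31}\pi_{42}(x,y)=(Ax,0),\qquad
 \pi_{12}\pi_{31}\pi_{52}(x,y)=(Bx,0).
\end{equation}

\section{Nets of degree at most four}\label{sec:four}

\begin{proposition}\label{prop:four}
Every translation net of degree three or four over $\F_p$ embeds in a
finite Andr\'e plane.
\end{proposition}
\begin{proof}
In degree three, identify $X$ with a finite field and use the
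Desarguesian plane. In degree four, let $U_4$ be the graph of $A$, where
$A$ and $A-1$ are invertible. Put $n=\dim_{\F_p}X$, and let
$\lambda_1,\ldots,\lambda_r$ be the distinct eigenvalues of $A$ in an
algebraic closure. None of them is $0$ or $1$.

Fix a prime $\ell\ne p$. Let $K=\F_q$ contain the $\lambda_i$ and the
$\ell$-th roots of unity, with $[K:\F_p]\ge n$, and let $\omega\in K^*$
be an element which is not an $\ell$-th power. If $q$ is large, there
is $\eta\in K$ with
\begin{equation}\label{eq:eta}
 \eta,\ \eta+1\in(K^*)^\ell,\qquad
 \eta+\lambda_i\in\omega(K^*)^\ell\quad(1\le i\le r).
\end{equation}
Indeed, let $\chi$ be a multiplicative character of order $\ell$. By
Weil's bound \cite[Theorem~5.41]{LN1997},
$|\sum_{\eta\in K}\chi(g(\eta))|\le(b-1)\sqrt q$ for every monic
polynomial $g$ which has $b$ distinct roots and is not an $\ell$-th
power. Expanding the indicator of \eqref{eq:eta} in powers of $\chi$
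therefore gives $q/\ell^{r+2}+O_r(\sqrt q)$ solutions.

Let $P\ge n$ be a power of $p$ and put
\[
 d_0=\frac{q-1}{\ell},\qquad d=d_0P,\qquad F=\F_{q^d},\qquad
 \nu=\omega^d.
\]
The element $\nu$ has order $\ell$, so $\nu\ne1$. Take the Andr\'e plane
in which $\sigma_m(x)=x^q$ if $\N_{F/K}(m)=\nu$, and $\sigma_m$ is the
identity otherwise. Since $\N_{F/K}(a)=a^d$ for $a\in K$, both $\eta$
and $\eta+1$ have norm one. Choose $m$ of norm $\nu$ and put
$\Gamma(x)=mx^q$. Then
\begin{equation}\label{eq:four}
 y=\eta x,\qquad x=0,\qquad y=(\eta+1)x,\qquad y=\Gamma(x)
\end{equation}
are four distinct components.

We have $\Gamma^d=\nu$. The maps $1,\Gamma,\ldots,\Gamma^{d-1}$ are
nonzero multiples of distinct field automorphisms, so they are linearly
independent. Hence both the minimal and the characteristic polynomial
of $\Gamma$ over $K$ equal
\[
 z^d-\nu=(z^{d_0}-\omega^{d_0})^P.
\]
By \eqref{eq:eta}, each $\eta+\lambda_i$ is a root of multiplicity $P$.
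Let $z$ act on $F$ as $\Gamma-\eta$. The generalised eigenspace $E_i$
for $\lambda_i$ is then isomorphic to $K[z]/(z-\lambda_i)^P$.

Let $f\in\F_p[z]$ be an irreducible factor of the characteristic
polynomial of $A$, and choose a root $\lambda_i$ of $f$. On $E_i$, the
operator $f(z)$ is $z-\lambda_i$ times a unit. Thus $f^PE_i=0$, and each
quotient $f^aE_i/f^{a+1}E_i$ with $0\le a<P$ has dimension $[K:\F_p]$
over $\F_p$. Consequently $E_i$ is a free module of rank
$[K:\F_p]/\deg f$ over $\F_p[z]/(f^P)$. If $z$ acts on $X$ as $A$, the
$f$-primary part of $X$ is a sum of at most $n/\deg f$ modules
$\F_p[z]/(f^a)$ with $a\le P$. It therefore embeds in $E_i$. Combining
these embeddings for all $f$ gives an injective $\F_p$-linear map
$\iota:X\to F$ with
\[
 \iota A=(\Gamma-\eta)\iota.
\]
The injective map $(x,y)\mapsto(\iota x,\ \iota y+\eta\,\iota x)$ sends
$U_1,\ldots,U_4$ into the four components \eqref{eq:four}, in that
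order.
\end{proof}

\section{Modules over skew polynomial rings}\label{sec:modules}

Let $F$ be a field with commuting automorphisms
$\sigma_1,\ldots,\sigma_e$. We write $R=F[t_1,\ldots,t_e]$ for the skew
polynomial ring defined by
\[
 t_it_j=t_jt_i,\qquad t_ia=\sigma_i(a)t_i\quad(a\in F).
\]
All modules are left modules. The field $F$ is a simple $R$-module, with
$t_i$ acting as $\sigma_i$. For a submodule $N\le R^c$ we have
\begin{equation}\label{eq:solutions}
 \Hom_R(R^c/N,F)=
 \Bigl\{v\in F^c:\ \sum_{l=1}^ch_lv_l=0\text{ for all }h\in N\Bigr\}.
\end{equation}

We need Buchberger's criterion in this ring. Order the monomials
$t^\alpha\mathbf e_l$ of a free module $R^b$ first by position, with
$\mathbf e_1>\cdots>\mathbf e_b$, and then lexicographically by
$\alpha$. This is a well-order. Write $\lm(g)$ for the leading monomial
of $g\ne0$, and call $g$ monic if its leading coefficient is one. If $g$
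is monic, then $t^\gamma g$ is monic with leading monomial
$t^\gamma\lm(g)$.

A finite set $\mathcal G$ of monic elements of a submodule is a
\emph{Gr\"obner basis} if the leading monomial of each nonzero element
of the submodule is a multiple of $\lm(g)$ for some $g\in\mathcal G$.
Suppose that $\lm(g)$ and $\lm(g')$ lie in the same position, with least
common multiple $\mu(g,g')=t^\alpha\lm(g)=t^\beta\lm(g')$. We then put
$S(g,g')=t^\alpha g-t^\beta g'$.

\begin{lemma}\label{lem:groebner}
Every submodule of $R^b$ has a Gr\"obner basis and is generated by it.
In particular, $R$ is left noetherian. A finite set $\mathcal G$ of
monic elements is a Gr\"obner basis of the module it generates if and
only if each $S(g,g')$ with $g,g'\in\mathcal G$ is an $F$-linear
combination of elements $t^\gamma g''$, where $g''\in\mathcal G$ and
$t^\gamma\lm(g'')<\mu(g,g')$.
\end{lemma}
\begin{proof}
Existence follows from Dickson's lemma, which says that a subset of
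$\mathbb N^e$ has finitely many minimal elements in the product order.
Successive cancellation of leading terms writes any nonzero element $f$
of the submodule as an $F$-linear combination of elements $t^\gamma g$
with leading monomials at most $\lm(f)$. This proves generation and the
necessity of the criterion.

Conversely, assume the criterion. Write $f\ne0$ as a combination of
elements $t^\gamma g$ so that the largest leading monomial $\mu$ among
them is as small as possible. If $\mu>\lm(f)$, the coefficients of the
summands with leading monomial $\mu$ add up to zero. The sum of these
summands is then a combination of differences
$t^\gamma g-t^{\gamma'}g'=t^\delta S(g,g')$. The criterion rewrites it
with smaller leading monomials, a contradiction. Hence $\mu=\lm(f)$.
\end{proof}

The next lemma uses the finiteness of the field.

\begin{lemma}\label{lem:central}
Let $F$ be finite, and let $T$ be a finitely generated $R$-module with
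$\Hom_R(T,F)=0$. There is $\zeta\in R$ which annihilates $T$ and acts
as the identity on $F$.
\end{lemma}
\begin{proof}
Let $p$ be the characteristic of $F$, put $d=[F:\F_p]$, and let $K$ be
the fixed field of $G=\langle\sigma_1,\ldots,\sigma_e\rangle$. Let $C$ be
the $\F_p$-span of the monomials $t^\lambda$ with $\sigma^\lambda=1$.
This is a central subring of $R$ containing every $t_i^d$. Hence $R$ and
$T$ are finitely generated $C$-modules. Let $\mathfrak m$ be the ideal
of $C$ generated by the elements $t^\lambda-1$ with $\sigma^\lambda=1$.
It annihilates $F$.

If $\sigma^\alpha=\sigma^\beta$, choose $\gamma\in\mathbb N^e$ with
$\alpha+\gamma\in d\,\mathbb N^e$. Then
\[
 t^\alpha\equiv t^{\alpha+\beta+\gamma}\equiv t^\beta
 \pmod{\mathfrak mR}.
\]
Thus $R/\mathfrak mR$ has dimension at most $|G|$ over $F$. By linear
independence of automorphisms it maps onto $\End_K(F)$, which has
dimension $|G|$ over $F$. So $R/\mathfrak mR\cong\End_K(F)$, and every
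module over this ring is a direct sum of copies of $F$.

The hypothesis now gives $T/\mathfrak mT=0$. By Nakayama's lemma for the
commutative ring $C$, some $\zeta\in1+\mathfrak m$ annihilates $T$. This
element acts as the identity on $F$.
\end{proof}

For the rest of this section, let $F_n$ be finite fields, each equipped
with automorphisms $\sigma_{1,n},\ldots,\sigma_{e,n}$, and let $R_n$ be
the corresponding skew polynomial rings. Fix a nonprincipal ultrafilter
on the indices $n$. A statement holds for \emph{almost all} $n$ if it
holds on a member of the ultrafilter. Let $F$ be the ultraproduct of the
$F_n$, with the induced commuting automorphisms, and put
$R=F[t_1,\ldots,t_e]$.

Given $r\in R^b$, we choose representing sequences for its finitely many
coefficients and obtain elements $r_n\in R_n^b$. For almost all $n$ they
have the same monomials as $r$. Any finite list of identities between
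such elements holds for their representatives for almost all $n$.

\begin{lemma}\label{lem:transfer}
Let $r,h_1,\ldots,h_m\in R^c$, and put $N=\sum_iRh_i$ and
$N_n=\sum_iR_nh_{i,n}$. There are finitely many $a_j\in R$ with
$a_jr\in N$ such that, for almost all $n$, the elements $a_{j,n}$
generate the left ideal
\[
 I_n=\{a\in R_n:ar_n\in N_n\}.
\]
\end{lemma}
\begin{proof}
Let $L\le R^{c+1}$ be generated by $(r,1)$ and the vectors $(h_i,0)$,
and define $L_n\le R_n^{c+1}$ in the same way. Then $(0,a)\in L$ if and
only if $ar\in N$, and $(0,a)\in L_n$ if and only if $a\in I_n$.

Take a Gr\"obner basis $\mathcal G$ of $L$. Finitely many identities
express its elements in terms of the given generators, express these
generators in terms of $\mathcal G$, and verify the criterion of
\cref{lem:groebner}. Hence, for almost all $n$, the representatives of
$\mathcal G$ form a Gr\"obner basis of $L_n$.

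Let $(0,a_j)$ be the elements of $\mathcal G$ whose first $c$ coordinates
vanish. By the choice of order, these are exactly the elements with
leading monomial in the last position. Cancelling leading terms in a
vector $(0,a)\in L_n$ uses only their representatives. So the $a_{j,n}$
generate $I_n$.
\end{proof}

Call an $R$-module $T$ \emph{negligible} if it is finitely generated and
$\Hom_R(T,F)=0$.

\begin{proposition}\label{prop:negligible}
Quotients, extensions and submodules of negligible modules are
negligible.
\end{proposition}
\begin{proof}
The assertion for quotients and extensions follows from the definition.
Let $T=R^c/N$ be negligible, with $N=\sum_{i=1}^mRh_i$. Its submodules
are finitely generated by \cref{lem:groebner}. It suffices to show that
every homomorphism $\psi$ from a cyclic submodule $R(r+N)$ to $F$ is
zero. Put $w=\psi(r+N)$, and let $(w_n)$ represent $w$.

By \eqref{eq:solutions}, the system $h_1,\ldots,h_m$ has no nonzero
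solution in $F^c$. For almost all $n$, the representing system has no
nonzero solution in $F_n^c$, since such solutions would define one in
$F^c$. Thus $\Hom_{R_n}(R_n^c/N_n,F_n)=0$ for almost all $n$.
\Cref{lem:central} gives $\zeta_n\in R_n$ acting as the identity on
$F_n$, with $\zeta_nR_n^c\subseteq N_n$. In particular,
$\zeta_n\in I_n$.

Take the $a_j$ from \cref{lem:transfer}. Since $a_jr\in N$, we have
$a_jw=0$ for every $j$. Hence $I_nw_n=0$ for almost all $n$. It follows
that $w_n=\zeta_nw_n=0$ for almost all $n$, so $w=0$.
\end{proof}

\section{Operators of bounded rank}\label{sec:criterion}

Suppose that \cref{thm:criterion} fails for some $p,k,s,\rho,\Theta$.
For every $n$ there is then a net $U^{(n)}$ of degree $k$ over $\F_p$,
embedded in an $s$-sparse plane, such that
\begin{equation}\label{eq:counterexample}
\begin{gathered}
 \Theta\text{ has rank at most }\rho\text{ on }U^{(n)},\\
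 \ker\Theta\text{ contains no invariant subspace of codimension at most }n
 \text{ in }U^{(n)}.
\end{gathered}
\end{equation}
These properties are preserved on passing to a subsequence and
renumbering. By \cref{lem:additive}, we may take the embeddings to be
injective $\F_p$-linear maps $\varphi_n:U^{(n)}\to F_n^c$, where $F_n$
has characteristic $p$ and $c$ is independent of $n$. Let
$W_{1,n},\ldots,W_{k,n}$ be the components in \eqref{eq:embedding}.

The equations of these components contain at most $ks$ monomials
altogether. Passing to a further subsequence, we may assume that the
following data are independent of $n$: the number of equations of each
component, the number of monomials in each equation, and the variable
$X_l$ in each monomial. Number the monomials from $1$ to $e$, and let
$\sigma_{\nu,n}$ be the automorphism occurring in the $\nu$-th one. Form
$R_n$, $F$ and $R$ as in \cref{sec:modules}.

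Replacing $\sigma_{\nu,n}$ by $t_\nu$ turns each equation into a vector
in $R_n^c$. These sequences define finitely many vectors in $R^c$. Let
$L_i\le R^c$ be generated by those belonging to the $i$-th component.
Since $W_{i,n}\cap W_{j,n}=\{0\}$, formula~\eqref{eq:solutions} shows that
\begin{equation}\label{eq:transversal}
 R^c/(L_i+L_j)\text{ is negligible for }i\ne j.
\end{equation}

Let $\mathcal H$ be the ultraproduct of the spaces
$\Hom_{\F_p}(U^{(n)},F_n)$. The ring $R$ acts on $\mathcal H$ on the left,
through its action on the values of a map. The algebra $\Phi$ acts on
the right, by composition with its action on $U^{(n)}$. The two actions
commute. Evaluation at a sequence of vectors $u_n\in U^{(n)}$ is an
$R$-homomorphism $\mathcal H\to F$, and these homomorphisms separate the
elements of $\mathcal H$. Therefore
\begin{equation}\label{eq:torsionfree}
 \mathcal H\text{ has no nonzero negligible submodule.}
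\end{equation}

Let $x_1,\ldots,x_c\in\mathcal H$ be given by the coordinates of the maps
$\varphi_n$, and put
\[
 M=Rx_1+\cdots+Rx_c,\qquad
 \overline M=\{w\in\mathcal H:(Rw+M)/M\text{ is negligible}\}.
\]
By \cref{prop:negligible}, $\overline M$ is an $R$-submodule containing
$M$.

\begin{lemma}\label{lem:essential}
Every simple submodule of $\overline M$ is contained in $M$.
\end{lemma}
\begin{proof}
Let $Rw\le\overline M$ be simple. If it is not contained in $M$, then
$Rw\cap M=0$. Hence $Rw\cong(Rw+M)/M$ is negligible, contrary to
\eqref{eq:torsionfree}.
\end{proof}

\begin{lemma}\label{lem:stable}
We have $\overline M\Phi\subseteq\overline M$.
\end{lemma}
\begin{proof}
Let $M_i$ be the image of $L_i$ under the surjection
\[
 R^c\longrightarrow M,\qquad h\longmapsto\sum_{l=1}^ch_lx_l.
\]
Since $\varphi_n(U_i^{(n)})\subseteq W_{i,n}$, each element of $M_i$ is
represented by maps vanishing on $U_i^{(n)}$. Fix $i\ne j$. The
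operators $\pi_{ij}$ and $1-\pi_{ij}$ have images $U_i^{(n)}$ and
$U_j^{(n)}$, respectively. Hence $\xi_{ij}$ acts as zero on $M_i$ and as
the identity on $M_j$. With $M'=M_i+M_j$, this gives
$M'\xi_{ij}\subseteq M$. Moreover, $M/M'$ is negligible by
\eqref{eq:transversal}.

Let $w\in\overline M$. The module $(Rw+M)/M'$ is an extension of two
negligible modules, so it is negligible. Right multiplication by
$\xi_{ij}$ induces an $R$-homomorphism
\[
 (Rw+M)/M'\longrightarrow\mathcal H/M.
\]
Its image is negligible and contains $(Rw\xi_{ij}+M)/M$. By
\cref{prop:negligible}, this submodule is negligible as well. Thus
$w\xi_{ij}\in\overline M$, and the $\xi_{ij}$ generate $\Phi$.
\end{proof}

\begin{proof}[Proof of \cref{thm:criterion}]
We derive a contradiction from \eqref{eq:counterexample}. Let
$a\in\Phi$. The operator $\Theta a$ has rank at most $\rho$ on each
$U^{(n)}$. Choose linear functionals
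$\lambda_{1,n},\ldots,\lambda_{\rho,n}:U^{(n)}\to\F_p$ spanning the
annihilator of its kernel. They define elements
$\lambda_1,\ldots,\lambda_\rho$ of $\mathcal H$, and
\[
 x_l\Theta a\in F\lambda_1+\cdots+F\lambda_\rho\qquad(1\le l\le c).
\]
The functionals take values in the prime field, so
$t_\nu\lambda_i=\lambda_i$. Hence each $F\lambda_i$ is zero or a simple
$R$-module. It follows that $Rx_l\Theta a$ is a sum of simple modules.
It lies in $\overline M$ by \cref{lem:stable}, and therefore in $M$ by
\cref{lem:essential}.

Consequently,
\[
 H=\sum_{l=1}^c\ \sum_{a\in\Phi}Rx_l\Theta a
\]
is a submodule of the noetherian module $M$. There is thus a finite set
$\mathcal S\subseteq\Phi$, containing $1$, such that the elements
$x_l\Theta a$ with $a\in\mathcal S$ generate $H$. Put
\[
 Z_n=\bigcap_{a\in\mathcal S}\ker(\Theta a)\le U^{(n)}.
\]
This subspace is contained in $\ker\Theta$ and has codimension at most
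$\rho|\mathcal S|$. Every element of $H$ is represented by maps vanishing
on $Z_n$.

Apply the last observation to the finitely many elements
$x_l\Theta a\xi_{ij}\in H$, where $a\in\mathcal S$. For almost all $n$ we
obtain
\[
 \varphi_n(\Theta a\,\pi_{ij}Z_n)=0\qquad(a\in\mathcal S,\ i\ne j).
\]
As $\varphi_n$ is injective, $\pi_{ij}Z_n\subseteq Z_n$ for all $i\ne j$.
So $Z_n$ is invariant for almost all $n$, and in particular for some
$n\ge\rho|\mathcal S|$. This contradicts \eqref{eq:counterexample}.
\end{proof}

\section{Nets of degree five}\label{sec:five}

We apply \cref{thm:criterion} to the commutator $[A,B]=AB-BA$.

\begin{corollary}\label{cor:commutator}
For all $p,s,\rho$ there is an integer $D=D(p,s,\rho)$ with the following
property. If $\mathcal N(A,B)$ embeds in an $s$-sparse plane and $[A,B]$
has rank at most $\rho$ over $\F_p$, then $\ker[A,B]$ contains an
$A$-invariant subspace of codimension at most $D$ in $X$.
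\end{corollary}
\begin{proof}
Let $\Theta$ be the commutator of $\xi_{12}\xi_{31}\xi_{42}$ and
$\xi_{12}\xi_{31}\xi_{52}$. By \eqref{eq:AB}, it acts as
$(x,y)\mapsto([A,B]x,0)$. Let $Z\subseteq\ker\Theta$ be the invariant
subspace given by \cref{thm:criterion}. The subspace
$Y=\{x\in X:(x,0)\in Z\}$ has codimension at most $D$ and lies in
$\ker[A,B]$. It is $A$-invariant by \eqref{eq:AB}.
\end{proof}

\begin{proof}[Proof of \cref{thm:sparse}]
Let $n\ge4$ and write $X=\F_{p^n}=\F_p(\theta)$. Choose a nonzero linear
functional $\lambda:X\to\F_p$ vanishing at the three elements
\[
 \theta^{-2},\qquad(\theta^2-1)^{-1},\qquad(\theta^2-\theta)^{-1},
\]
and put
\[
 Ax=\theta x,\qquad Bx=\theta^2x+\lambda(x).
\]
The maps $A$ and $A-1$ are invertible. The other three maps in
\eqref{eq:invertible} have the form $x\mapsto\gamma x+\lambda(x)$ with
$\lambda(\gamma^{-1})=0$. An element $x$ of the kernel lies in
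$\F_p\gamma^{-1}$, so $\lambda(x)=0$ and then $x=0$. Thus
$\mathcal N(A,B)$ is a net of degree five and order $p^n$.

We have
\[
 [A,B]x=\lambda(x)\theta-\lambda(\theta x).
\]
This map has rank at most two. It is nonzero, because $\lambda\ne0$ and
$1,\theta$ are independent over $\F_p$. The only $A$-invariant subspaces
of $X$ are $0$ and $X$, so the only one in $\ker[A,B]$ has codimension
$n$. By \cref{cor:commutator}, the net embeds in no $s$-sparse plane
once $n>D(p,s,2)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:subplane}]
Let $n\ge7$ be odd and write $X=\F_{2^n}=\F_2(\theta)$. In \eqref{eq:Sm}
we have $S_0=0$ and $S_1=1$. Hence $\mathcal K_n$ contains
$\mathcal N(A,B)$ with $A=S_\theta$ and $B=S_{\theta^2}$. Write
$Ax=\theta^2x+a(x)$ and $Bx=\theta^4x+b(x)$, where
\[
 a(x)=\Tr(x)\theta+\Tr(\theta x),\qquad
 b(x)=\Tr(x)\theta^2+\Tr(\theta^2x).
\]
Then
\[
 [A,B]x=\theta^4a(x)+a(\theta^4x)+\theta^2b(x)+b(\theta^2x)
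        +a(b(x))+b(a(x)),
\]
and so
\[
 [A,B]x\in\Tr(x)\theta^5+\langle1,\theta,\ldots,\theta^4\rangle_{\F_2}.
\]
In particular, $[A,B]$ has rank at most six. Since $\Tr(1)=1$, the
element $z=[A,B]1$ is a polynomial of degree exactly five in $\theta$.

Suppose that $\mathcal N(A,B)$ embeds in an $s$-sparse plane, and let
$Y\subseteq\ker[A,B]$ be the subspace given by \cref{cor:commutator}.
By \eqref{eq:Sm}, the maps $A$ and $B$ are self-adjoint for the form
$(x,y)\mapsto\Tr(xy)$. In characteristic two their commutator is
self-adjoint too. Therefore $Y^\perp$ is $A$-invariant and contains the
image of $[A,B]$. It thus contains $A^iz$ for every $i\ge0$.

The map $a$ takes values in $\langle1,\theta\rangle_{\F_2}$. Hence, for
$0\le i\le(n-7)/2$, the element $A^iz$ is a polynomial of degree exactly
$5+2i<n$ in $\theta$. These elements are independent over $\F_2$, since
$\theta$ has degree $n$. It follows that
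\[
 \frac{n-5}{2}\le\dim_{\F_2}Y^\perp\le D(2,s,6),
\]
which is false for large $n$.
\end{proof}

\section{Open problems}\label{sec:open}

It remains open whether some finite partial linear space embeds in no
finite Andr\'e plane when parallelism is disregarded. In such an
embedding every line may have its own slope and its own automorphism.
The number of variables of the ring $R$ then grows with the
configuration, and the noetherian argument of \cref{sec:criterion} no
longer applies.

An effective form of \cref{lem:transfer} and of the ascending chain
condition should give an explicit, though large, value of $D$. We do not
know the smallest order of a translation net of degree five that embeds
in no finite generalised Andr\'e plane.

\end{document}
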